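\documentclass[amsmath,amsfonts,prl,aps,twocolumn,twoside]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\trace}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{The smallest and the largest unextendible maximally entangled bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an unextendible maximally entangled basis (UMEB) in
$\CC^d\otimes\CC^d$ has more than $cd^2$ members, where $c>0$ is a universal
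constant. We also show that UMEBs exist for every $d\ge3$, and that the largest
one has exactly $d^2-2$ members for every $d\ge5$. The maximum is $6$ for $d=3$,
and either $13$ or $14$ for $d=4$.
\end{abstract}
\maketitle

An orthonormal set of vectors can always be completed to a basis, but this may
become impossible once the entanglement of the vectors is prescribed. The first
instance was the unextendible product basis (UPB) \cite{UPB}. Such bases can be
very small: in $\CC^d\otimes\CC^d$ with $d\ge3$, at most $2d$ orthogonal product
states suffice to exclude all others \cite{AL,CJ}. Bravyi and Smolin \cite{BS}
found the same phenomenon for maximally entangled states. They built UMEBs with
$6$ members for $d=3$ and $12$ members for $d=4$, and asked whether UMEBs exist
for all $d>2$ and how small or large they can be. Wang, Li and Fei \cite{WLF}
showed that existence passes from $d$ to its multiples. Using partial Hadamard
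matrices, Wang, Li, Fei and Zheng \cite{WLFZ} obtained a $23$-member UMEB for
$d=5$ and proved existence unless $d=p$ or $2p$ for a prime
$p\equiv3\pmod4$. Levick and Rahaman \cite{LR} then constructed UMEBs of size
$p(p+1)/2$ for primes $p\equiv7\pmod8$. These results leave existence open for
$d=p$ and $2p$ with $p\equiv3\pmod8$, $p\ge11$. We know of no earlier lower bound
on the size of a UMEB that grows faster than linearly in $d$.

Here we settle the existence question, determine the maximum size in every
dimension but one, and determine the minimum size up to a constant factor.
Unlike a UPB, a UMEB must fill a fixed fraction of the whole space.

\begin{definition}
A UMEB is an orthonormal set of $n<d^2$ maximally entangled states in
$\CC^d\otimes\CC^d$ whose orthogonal complement contains no maximally entangled
state.
\end{definition}

As in \cite{BS}, we identify $d^{-1/2}\sum_j|j\ra\otimes U|j\ra$ with the matrix
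$U$. A UMEB is then a list of $n<d^2$ unitaries with
$\trace(U_a^\dag U_b)=d\,\delta_{a,b}$ such that no unitary is orthogonal to
their complex span $S$.

\begin{theorem}\label{thm:min}
There is a constant $c>0$ such that, for every $d$, each UMEB in
$\CC^d\otimes\CC^d$ has more than $cd^2$ members.
\end{theorem}

\begin{theorem}\label{thm:max}
UMEBs exist for every $d\ge3$. The largest UMEB has $6$ members if $d=3$, has
$13$ or $14$ members if $d=4$, and has $d^2-2$ members if $d\ge5$.
\end{theorem}

We begin with the sizes that cannot occur. Fix orthogonal unitaries
$U_1,\ldots,U_n$ with span $S$, and put $\epsilon=n/d^2$. We write $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt
norms, $s_1\ge s_2\ge\cdots$ for singular values, and
$\im B=(B-B^\dag)/2i$. The letter $C$ denotes universal constants that may change
from line to line. Let
\[
T=\{A\in S:\|A\|_1\le1\},\quad \nu(Y)=\max_{A\in T}\re\trace(A^\dag Y).
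\]
The seminorm $\nu$ satisfies $\nu(Y)\le\|Y\|$ and vanishes exactly on $S^\perp$.
We want a unitary with $\nu=0$. The first lemma, a variant of the standard
quantitative open mapping argument, corrects an approximate solution to an exact
one.

\begin{lemma}\label{lem:correct}
Let $\kappa>0$. Suppose a unitary $U$ satisfies $\nu(U)\le\kappa^2/8$ and
\be\label{cond}
\|\im(U^\dag A)\|_1\ge\kappa\|A\|_1\quad\mbox{for all }A\in S.
\ee
Then $S^\perp$ contains a unitary.
\end{lemma}
{\bf Proof:}
Let $V$ minimize $g(V)=\nu(V)+\frac\kappa4\|V-U\|$ over the unitary group. From
$g(V)\le g(U)$ we get $\|V-U\|\le\kappa/2$. Hence
$\|\im(V^\dag A)\|_1\ge\frac\kappa2\|A\|_1$ on $S$. The rule
\[
\im(V^\dag A)\mapsto-\re\trace(A^\dag V),\quad A\in S,
\]
therefore defines a real linear functional on a space of Hermitian matrices, with
norm at most $2\nu(V)/\kappa$ relative to $\|\cdot\|_1$. By the Hahn--Banach
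theorem it is represented by a Hermitian $X$ with $\|X\|\le2\nu(V)/\kappa$. Since
$\re\trace(iA^\dag VX)=\trace(X\im(V^\dag A))$, we have
\[
\re\trace(A^\dag Ve^{itX})=(1-t)\re\trace(A^\dag V)+O(t^2)
\]
uniformly on $T$. For small $t>0$ this gives
\[
g(Ve^{itX})\le g(V)-\tfrac12t\,\nu(V)+O(t^2).
\]
Minimality of $V$ forces $\nu(V)=0$.
\eop

We shall verify both hypotheses for a Haar random $U$ when $\epsilon$ is small.
Three published results are needed.

(a) {\em Gaussian matrices} \cite[Cor.~2.2 and Lemma~2.5]{BBvH}. For complex
$d\times d$ matrices $A_i$ and independent standard real Gaussians $g_i$,
\[
\EE\Big\|\sum_i g_iA_i\Big\|\le2\sigma+C(v\sigma)^{1/2}(\log d)^{3/4}.
\]
Here $\sigma^2=\max\{\|\sum A_i^\dag A_i\|,\|\sum A_iA_i^\dag\|\}$, and $v^2$ is
the maximum of $\sum_i|\trace(A_iM)|^2$ over $\|M\|_2\le1$.

(b) {\em Majorizing measures} \cite{Tal}. Let $T$ be a compact subset of a real
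Euclidean space, $G$ a standard Gaussian vector, and
$w=\EE\max_{A\in T}\la A,G\ra$. There are subsets $T_k\subseteq T$, $k\ge0$, with
$|T_k|\le2^{2^k}$ and
\[
\sum_{k\ge0}2^{k/2}\,\mathrm{dist}(A,T_k)\le Cw\quad\mbox{for all }A\in T.
\]

(c) {\em Concentration} \cite[Ch.~5]{Meckes}. There is a universal $c_0>0$ with
the following property. If $F$ is a real function on the unitary group that is
$L$-Lipschitz for $\|\cdot\|_2$, then under Haar measure
\[
\Pr\big(|F-\EE F|\ge t\big)\le2e^{-c_0dt^2/L^2}.
\]

We regard matrices as a real Euclidean space with inner product
$\re\trace(A^\dag B)$. The real and imaginary parts of the entries of $G$ are then
independent standard Gaussians, and $w=\EE\,\nu(G)$.

\begin{lemma}\label{lem:width}
We have $w\le C\epsilon^{1/4}\sqrt d$, and $\EE\,\nu(U)\le C\epsilon^{1/4}$ for a
Haar random $U$.
\end{lemma}
{\bf Proof:}
The orthogonal projection of $G$ onto $S$ is
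\[
G_S=d^{-1/2}\sum_{a=1}^n(g_a+ig_a')U_a,
\]
and $\nu(G)=\nu(G_S)\le\|G_S\|$. Unitarity of the $U_a$ gives
$\sigma^2=2n/d=2\epsilon d$, and their orthogonality gives $v^2=2$. The first
claim follows from (a), because $\epsilon\le1$ and $(\log d)^{3/4}\le Cd^{1/4}$.

In the polar decomposition $G=U|G|$, the factor $U$ is Haar distributed and
independent of $|G|$. By unitary invariance $\EE|G|=\mu I$ with
$\mu=\EE\|G\|_1/d$. The moments $\EE\trace|G|^2=2d^2$ and $\EE\trace|G|^4=8d^3$,
together with H\"older's inequality, give
\[
\EE\|G\|_1\ge(2d^2)^{3/2}/(8d^3)^{1/2}=d^{3/2}.
\]
So $\mu\ge\sqrt d$. Jensen's inequality, conditioned on $U$, yields
$\mu\,\EE\,\nu(U)\le\EE\,\nu(G)=w$.
\eop

The next lemma treats one matrix and one scale of its singular values at a time.

\begin{lemma}\label{lem:one}
There are constants $c_1>0$ and $d_0$ such that for $d\ge d_0$, every fixed matrix
$A$ and every integer $1\le r\le(d+1)/2$, a Haar random $U$ satisfies
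\be\label{onescale}
s_r(A)\le8\,s_{\lceil r/32\rceil}\big(\im(U^\dag A)\big)
\ee
with probability at least $1-2e^{-c_1rd}$.
\end{lemma}
{\bf Proof:}
We may assume $s_r(A)>0$. By the singular value decomposition and Haar invariance,
we may also take $A=D_1\oplus D_2$ diagonal and nonnegative, with the $r$ largest
entries in $D_1$. Split $U$ into the corresponding blocks $U^{jk}$. The lower left
block of $U^\dag A-AU$ is $ND_1$, where
\[
N=(U^{12})^\dag-D_2U^{21}D_1^{-1}.
\]
Since $\|D_2\|\,\|D_1^{-1}\|\le1$, we have $\|N\|\le2$, and $\|N\|_2$ is a
$2$-Lipschitz function of $U$. The cross term in $\|N\|_2^2$ changes sign under
$U\mapsto iU$, so it has mean zero. Thus for $d\ge5$,
\[
\EE\|N\|_2^2\ge\EE\|U^{12}\|_2^2=\frac{r(d-r)}d\ge0.4\,r.
\]
By (c), the variance of $\|N\|_2$ is at most $C/d$. Hence
$\EE\|N\|_2\ge0.6\sqrt r$ for large $d$. Applying (c) again, we get
$\|N\|_2\ge\sqrt r/2$ with probability at least $1-2e^{-c_1rd}$.

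On this event, let $k$ be the number of singular values of $N$ that are at least
$1/4$. As $N$ has $r$ columns, $r/4\le4k+r/16$, so $k\ge\lceil r/32\rceil$.
Passing to a submatrix cannot increase singular values, and therefore
\[
2s_k(\im(U^\dag A))\ge s_k(ND_1)\ge s_r(A)/4.
\]
\eop

\noindent{\bf Proof of Theorem~\ref{thm:min}:}
Let $d$ be large, and choose an integer $k_0\ge0$ with
$c_1d/4<2^{k_0}\le c_1d/2$. Throughout, $r=2^j$ runs over the powers of two
$1,2,4,\ldots$ with $2r-1\le d$. The set $T_{k_0+j}$ from (b) has at most
$e^{c_1rd/2}$ elements. By Lemma~\ref{lem:one}, Eq.~(\ref{onescale}) holds
simultaneously for all such $r$ and all elements of $T_{k_0+j}$, except with
probability
\[
\sum_r2e^{-c_1rd/2}<\tfrac12 .
\]
By Lemma~\ref{lem:width} and Markov's inequality, $\nu(U)\le C\epsilon^{1/4}$ with
probability at least $1/2$. Fix a unitary $U$ with both properties.

Take $A\in S$ with $\|A\|_1=1$. Let $A_r$ be a point of $T_{k_0+j}$ nearest to
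$A$, and put $e_r=\|A-A_r\|_2$. Then (b) and Lemma~\ref{lem:width} give
\be\label{chain}
\sum_r\sqrt r\,e_r\le C\,2^{-k_0/2}w\le C\epsilon^{1/4}.
\ee
Write $B=\im(U^\dag A)$ and $B_r=\im(U^\dag A_r)$, so that $\|B-B_r\|_2\le e_r$.
Weyl's inequality implies
\[
s_{2k-1}(X+Y)\le s_k(X)+\|Y\|_2/\sqrt k .
\]
Set $q=\lceil r/64\rceil$ and note that $2q-1\le\lceil r/32\rceil$. Using Weyl's
inequality before and after Eq.~(\ref{onescale}), we obtain
\begin{align*}
s_{2r-1}(A)&\le s_r(A_r)+e_r/\sqrt r\\
&\le8s_{2q-1}(B_r)+e_r/\sqrt r\\
&\le8s_q(B)+65\,e_r/\sqrt r .
\end{align*}
The intervals $[2r-1,4r-2]$ contain $2r$ integers each and cover
$\{1,\ldots,d\}$. Hence, by Eq.~(\ref{chain}),
\[
1\le\sum_r2r\,s_{2r-1}(A)\le16\sum_r r\,s_q(B)+C\epsilon^{1/4}.
\]
In the last sum, the terms with $r\le32$ contribute at most $63s_1(B)$. The others
have $r=64q$ with $q$ a power of two. They contribute at most $128\|B\|_1$, since
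$q\,s_q\le2\sum_{q/2<k\le q}s_k$. We conclude that
\[
1\le3056\,\|B\|_1+C\epsilon^{1/4}.
\]

If $\epsilon\le c$ for a small enough universal $c$, then Eq.~(\ref{cond}) holds
with $\kappa=10^{-4}$, and also $\nu(U)\le\kappa^2/8$. Lemma~\ref{lem:correct} now
extends the set. Finally, decrease $c$ until $cd^2<1$ for the finitely many $d$
that are not large. For those $d$ there is nothing to prove.
\eop

We turn to the other end of the range. A UMEB never has $d^2-1$ members
\cite{BS}. For qutrits one more size is excluded. The diagonalization used below
goes back to the study of unital channels with two Kraus operators \cite{LS}.

\begin{lemma}\label{lem:seven}
There is no $7$-member UMEB in $\CC^3\otimes\CC^3$.
\end{lemma}
{\bf Proof:}
Let $K_1,K_2$ be an orthogonal basis of $S^\perp$ with $\|K_i\|_2^2=3$. Together
with the seven unitaries they form an orthogonal basis of all matrices, so
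\[
\sum_iK_i^\dag K_i=\sum_iK_iK_i^\dag=9I-7I=2I.
\]
After multiplying everything on the left and right by fixed unitaries, we have
$K_1\ge0$. Then $K_2^\dag K_2=K_2K_2^\dag=2I-K_1^2$. Thus $K_2$ is normal and
commutes with $K_1$, and we may take both to be diagonal.

The vectors $x_j=((K_1)_{jj},(K_2)_{jj})^T$ have squared norm $2$ and satisfy
$\sum_jx_jx_j^\dag=3I$. Their three Bloch vectors therefore sum to zero and lie in
a plane through the origin. A unit vector $u\in\CC^2$ whose Bloch vector is normal
to this plane has $|u^\dag x_j|=1$ for all $j$. So
$\bar u_1K_1+\bar u_2K_2$ is unitary.
\eop

It remains to construct large UMEBs. Call a vector {\em flat} if all its entries
have modulus one. Call an integer $\ell$ {\em good} if there are $\ell-2$
orthogonal flat vectors in $\CC^\ell$ with no flat vector orthogonal to all of
them. The next lemma combines the partial Hadamard construction of \cite{WLFZ}
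with a tensor product step of the kind used in \cite{WLF}.

\begin{lemma}\label{lem:lift}
If $d$ has a good divisor $\ell$, then $\CC^d\otimes\CC^d$ contains a UMEB with
$d^2-2$ members.
\end{lemma}
{\bf Proof:}
Write $\CC^d=\CC^{d/\ell}\otimes\CC^\ell$, and consider the $d^2$ tensor products
of the Weyl (shift and clock) operators of the two factors. Exactly $\ell$ of them
have the form $I\otimes\mbox{diagonal}$. Replace these by the $\ell-2$ unitaries
$I\otimes\diag(h)$, where $h$ runs over the given flat vectors. A matrix
orthogonal to the resulting set is $I\otimes\diag(y)$ with $y$ orthogonal to every
$h$. Such a $y$ is not flat, so the matrix is not unitary.
\eop

\begin{example}Every prime $p\ge5$ is good (FOURIER)\end{example}
We delete two rows of the Fourier matrix and perturb the others. First-order
deformations of truncated Fourier matrices were computed in \cite{BOP}; we need
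actual deformations that cannot be extended. Let $\omega=e^{2\pi i/p}$. For a
proper subset $\Lambda\subset\ZZ_p$, consider the flat vectors
\[
h_j(x)=\omega^{jx}e^{i\theta_j(x)},\quad j\in\Lambda,\ x\in\ZZ_p,
\]
with real $\theta_j(x)$. Let $M_\Lambda$ be the set of $\theta$ in a small
neighborhood of $0$ for which these vectors are orthogonal.

Each unordered pair in $\Lambda$ can be written uniquely as $\{k+m,k\}$ with
$1\le m\le(p-1)/2$. At $\theta=0$, the differential of $\la h_k|h_{k+m}\ra$ is
\[
i\big[\hat\theta_{k+m}(m)-\hat\theta_k(m)\big],\quad
\hat\theta_j(m)=\sum_x\theta_j(x)\,\omega^{mx}.
\]
For $m$ in this range, the $\hat\theta_j(m)$ are independent complex coordinates.
For fixed $m$, the pairs $\{k+m,k\}$ form a single cycle on $\ZZ_p$, so those
inside $\Lambda$ form a union of paths. Differences along paths can be prescribed
freely. The differential of the $|\Lambda|(|\Lambda|-1)$ real orthogonality
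conditions is therefore onto, and $M_\Lambda$ is a manifold of dimension
$|\Lambda|(p-|\Lambda|+1)$.

Now take $\Lambda=\ZZ_p\setminus\{0,1\}$. Then $\dim M_\Lambda=3p-6$, whereas
$M_{\Lambda\cup\{0\}}$ and $M_{\Lambda\cup\{1\}}$ have dimension $2p-2<3p-6$.
Their images under deletion of the extra row have measure zero in $M_\Lambda$.
Choose a sequence $\theta^{(t)}\to0$ in $M_\Lambda$ that avoids both images.

Suppose every $\theta^{(t)}$ admitted a further orthogonal flat vector $y^{(t)}$.
A subsequence of the $y^{(t)}$ converges to a flat vector
$y(x)=\alpha+\beta\omega^x$. Constancy of $|y(x)|^2$ forces $\alpha\beta=0$.
Adjusting overall phases, we find that the subsequence converges to row $0$ or
row $1$ of the Fourier matrix. Then $\theta^{(t)}$ lies in one of the two images
for some large $t$, a contradiction. So $p$ is good.

\begin{example}The integers $6$, $8$ and $9$ are good (BIPYRAMID)\end{example}
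Let $m=\ell-2$ and $\zeta=e^{2\pi i/m}$, and choose $a,b\in\ZZ_m$ with
$2(a-b)\ne0$. Suppose a flat vector $x$, indexed by $\ZZ_m$, has autocorrelations
\be\label{auto}
R_k:=\sum_jx_{j+k}\bar x_j=-\zeta^{ak}-\zeta^{bk},\quad k\ne0.
\ee
Then the $m$ flat vectors
\[
h_k=(x_k,x_{k+1},\ldots,x_{k+m-1},\zeta^{ak},\zeta^{bk})\in\CC^\ell
\]
are orthogonal. We claim that no flat vector is orthogonal to all of them.

The complex conjugate $(y_0,\ldots,y_{m-1},y',y'')$ of such a vector would satisfy
$\sum_jx_{j+k}y_j+y'\zeta^{ak}+y''\zeta^{bk}=0$ for every $k$. With
$\hat x(f)=\sum_jx_j\zeta^{-fj}$, a Fourier transform gives
\[
\hat x(f)\sum_jy_j\zeta^{fj}=-m\,(y'\delta_{f,a}+y''\delta_{f,b}).
\]
By Eq.~(\ref{auto}), $|\hat x(f)|^2$ equals $2$ for $f=a,b$ and $m+2$ otherwise,
so it never vanishes. Hence $y_j=\alpha\zeta^{-aj}+\beta\zeta^{-bj}$ with
$\alpha\beta\ne0$. The frequencies $0$, $a-b$ and $b-a$ are distinct, so $|y_j|^2$
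is not constant. This proves the claim. (The name refers to the Bloch vectors of
the two-dimensional complement, which form a bipyramid.)

It suffices to verify Eq.~(\ref{auto}) for $1\le k\le m/2$. For $\ell=6$, take
$(a,b)=(0,1)$ and
\[
x=(1,\eta,-\eta,i),\quad\eta=e^{i\pi/4}.
\]
Then $R_1=-1-i$ and $R_2=0$, as required. For $\ell=8$, take $(a,b)=(2,4)$ and
\[
x=(1,iu,u,-1,u,iu),
\]
where $|u|=1$ and $\re u+\im u=-1/2$. Then $R_1=R_2=1$ and $R_3=-2$, again as
required.

For $\ell=9$, take $(a,b)=(1,-1)$ and
\[
x=(1,e^{i\alpha},e^{i\beta},e^{i\gamma},e^{i\gamma},e^{i\beta},e^{i\alpha}).
\]
With $\lambda_k=\frac12+\cos\frac{2\pi k}7$, Eq.~(\ref{auto}) says that the three
functions
\begin{align*}
F_1&=\cos\alpha+\cos(\alpha-\beta)+\cos(\beta-\gamma)+\lambda_1,\\
F_2&=\cos\beta+\cos(\beta-\gamma)+\cos(\gamma-\alpha)+\lambda_2,\\
F_3&=\cos\gamma+\cos(\gamma-\alpha)+\cos(\alpha-\beta)+\lambda_3
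\end{align*}
vanish. We prove that they have a common zero near
\[
t_0=(\alpha,\beta,\gamma)=(182.2^\circ,\ 114^\circ,\ 233.6^\circ).
\]
To within $10^{-5}$ per term, their values at $t_0$ are
\begin{align*}
F_1&:\ -0.99926+0.37137-0.49394+1.12349,\\
F_2&:\ -0.40674-0.49394+0.62388+0.27748,\\
F_3&:\ -0.59342+0.62388+0.37137-0.40097.
\end{align*}
Thus $|F_k(t_0)|<0.002$. With angles in radians, the Jacobian at $t_0$ agrees to
within $0.005$ per entry with
\[
J=\frac1{100}\begin{pmatrix}-89&180&-87\\78&-4&-165\\-15&93&2\end{pmatrix}.
\]
We have $\det J=-1.573451$, and the absolute row sums of the adjugate of $J$ are
$5.3836$, $2.5273$ and $2.6455$. So $J^{-1}$ has norm less than $3.5$ for the
maximum norm $|\cdot|_\infty$. For $|\delta|_\infty\le\rho=0.01$, Taylor's formula
gives
\[
|F(t_0+\delta)-J\delta|_\infty\le0.002+0.015\rho+\tfrac92\rho^2=0.0026 .
\]
As $3.5\times0.0026<\rho$, the map $\delta\mapsto\delta-J^{-1}F(t_0+\delta)$ sends
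the cube $|\delta|_\infty\le\rho$ into itself. Brouwer's theorem provides a fixed
point, which gives an exact zero of $F$.

\begin{example}A $13$-member UMEB in $\CC^4\otimes\CC^4$ (SPIN)\end{example}
Let $z=(4+i\sqrt{14})/\sqrt3$ and $y=2\sqrt3-2z$, so that $|z|^2=10$, $|y|^2=20$
and $y\bar z=-4-2\sqrt3z$. These identities show that the Hermitian matrix
\[
H=\begin{pmatrix}
1&2&z&y\\
2&-3&-2\sqrt3&-z\\
\bar z&-2\sqrt3&3&2\\
\bar y&-\bar z&2&-1
\end{pmatrix}
\]
satisfies $H^2=35I$. Each of its seven diagonals has squared norm $20$. Put
$D=\diag(1,\tau,\tau^2,\tau^3)$ with $\tau=e^{2\pi i/7}$. Conjugation by $D$
multiplies the seven diagonals by the seven distinct powers of $\tau$. Hence
\[
U_k=D^kHD^{-k}/\sqrt{35},\quad k=1,\ldots,7,
\]
are orthogonal unitaries with the same span as the seven diagonals of $H$. Add the
six Pauli products
\[
I\otimes I,\quad\sigma_x\otimes I,\quad\sigma_y\otimes I,\quad
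\sigma_z\otimes\sigma_\alpha\ \ (\alpha=x,y,z).
\]
Their span is generated by the main diagonals $(1,1,1,1)$ and $(1,-1,-1,1)$, the
first upper and lower diagonals $(1,0,-1)$, and the second upper and lower
diagonals $(1,1)$. All of these are orthogonal to the corresponding diagonals of
$H$, so we have thirteen orthogonal unitaries.

The complement is spanned by the three spin-$3/2$ operators. Its elements are
tridiagonal, with main diagonal $\gamma(3,1,-1,-3)$ and neighboring diagonals
$\alpha(\sqrt3,2,\sqrt3)$ and $\beta(\sqrt3,2,\sqrt3)$. If such a matrix is
unitary, orthogonality of its first and third rows gives $\alpha\bar\beta=0$. It
is then triangular, hence diagonal. But $\gamma\diag(3,1,-1,-3)$ is never unitary.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:max}:}
Every $d\ge5$ is divisible by a prime $p\ge5$ or by one of $6$, $8$, $9$.
Examples 1 and 2 and Lemma~\ref{lem:lift} give a UMEB with $d^2-2$ members. This
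is optimal because $d^2-1$ is impossible. For $d=4$, use Example 3 and the same
upper bound. For $d=3$, combine the $6$-member UMEB of \cite{BS} with that bound
and Lemma~\ref{lem:seven}.
\eop

{\em Applications:}
Orthogonal unitaries are the encodings of a dense coding scheme.
Theorem~\ref{thm:min} says that a code built by adding encodings one at a time,
however they are chosen, can always be continued until it carries
$2\log_2d-O(1)$ bits. This is within an additive constant of the optimum.

The unitaries $U_a$ entered the proof of Theorem~\ref{thm:min} only through the
values of $\sigma$ and $v$ in Lemma~\ref{lem:width}. The same proof therefore
gives a criterion for arbitrary subspaces. If both partial traces of a projector
$P$ on $\CC^d\otimes\CC^d$ have operator norm at most $cd$, then the kernel of $P$
contains a maximally entangled state. Some such hypothesis is necessary. Each
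matrix $|1\ra\la j|$ is an average of two unitaries, and a matrix orthogonal to
all of them has a zero row. So $2d$ {\em nonorthogonal} maximally entangled states
can already exclude every other one.

By \cite{BS}, the normalized projector onto the complement of a UMEB is the Choi
state of a unital channel that is not a mixture of unitaries. For every $d\ge5$,
Theorem~\ref{thm:max} thus writes the completely depolarizing channel as a mixture
of $d^2-2$ orthogonal unitaries, each of weight $1/d^2$, and one channel of Kraus
rank two that is not a mixture of unitaries.

{\em Discussion:}
UMEBs exist exactly when $d\ge3$, and their sizes lie between $cd^2$ and $d^2-2$.
The upper end is attained for all $d\ge5$. We have not decided whether a
$14$-member UMEB exists for $d=4$, which is the one remaining case of the maximum.

The constant $c$ produced by our argument is very small, and we have not tried to
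optimize it. The examples of \cite{LR} show that it cannot exceed $1/2$. The same
fraction appears when one compares the $2n$ real orthogonality conditions with the
$d^2-1$ parameters of a maximally entangled state. It would be interesting to know
whether every UMEB has at least $(\frac12-o(1))d^2$ members.

\begin{thebibliography}{99}

\bibitem{UPB} C.H. Bennett, D.P. DiVincenzo, T. Mor, P.W. Shor, J.A. Smolin and
B.M. Terhal, ``Unextendible product bases and bound entanglement,'' Phys. Rev.
Lett. {\bf 82}, 5385 (1999).

\bibitem{AL} N. Alon and L. Lov\'asz, ``Unextendible product bases,'' J. Combin.
Theory Ser. A {\bf 95}, 169 (2001).

\bibitem{CJ} J. Chen and N. Johnston, ``The minimum size of unextendible product
bases in the bipartite case (and some multipartite cases),'' arXiv:1301.1406.

\bibitem{BS} S. Bravyi and J.A. Smolin, ``Unextendible maximally entangled
bases,'' Phys. Rev. A {\bf 84}, 042306 (2011), arXiv:0911.4090.

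\bibitem{WLF} Y.-L. Wang, M.-S. Li and S.-M. Fei, ``Unextendible maximally
entangled bases in $\CC^d\otimes\CC^d$,'' Phys. Rev. A {\bf 90}, 034301 (2014).

\bibitem{WLFZ} Y.-L. Wang, M.-S. Li, S.-M. Fei and Z.-J. Zheng, ``Connecting the
UMEB in $\CC^d\otimes\CC^d$ with partial Hadamard matrices,'' arXiv:1604.08665.

\bibitem{LR} J. Levick and M. Rahaman, ``An extension of Bravyi--Smolin's
construction for UMEBs,'' arXiv:2105.00975.

\bibitem{BBvH} A.S. Bandeira, M.T. Boedihardjo and R. van Handel, ``Matrix
concentration inequalities and free probability,'' Invent. Math. {\bf 234}, 419
(2023), arXiv:2108.06312.

\bibitem{Tal} M. Talagrand, ``Regularity of Gaussian processes,'' Acta Math.
{\bf 159}, 99 (1987). For the form used here, see M. Talagrand, {\em Upper and
Lower Bounds for Stochastic Processes} (Springer, 2014), Ch.~2.

\bibitem{Meckes} E.S. Meckes, {\em The Random Matrix Theory of the Classical
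Compact Groups} (Cambridge University Press, 2019).

\bibitem{LS} L.J. Landau and R.F. Streater, ``On Birkhoff's theorem for doubly
stochastic completely positive maps of matrix algebras,'' Linear Algebra Appl.
{\bf 193}, 107 (1993).

\bibitem{BOP} T. Banica, D. \"Ozteke and L. Pittau, ``Isolated partial Hadamard
matrices, and related topics,'' arXiv:1706.00986.

\end{thebibliography}
\end{document}
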